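\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\parskip \smallskipamount

\begin{document}

\title{A Short Elementary Evaluation of Andrews's Curious Binomial Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koutschan and Thanatipanonda expressed a binomial determinant, which goes back
to a 1980 paper of George Andrews, as a single sum of products. Their
derivation rests on several computer proofs and on Andrews's evaluation of the
determinant for descending plane partitions. We give a short proof that needs
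neither. The binomial coefficients form the matrix of the substitution
$z\mapsto1/(1-z)$, and two first-order differential operators commute with this
substitution, up to a sign and a shift of the parameter. The formula follows by
comparing highest and lowest coefficients. The evaluation of the determinant
for descending plane partitions is obtained along the way.
\end{abstract}


\section{Introduction}\label{sec.intro}

The enumeration of plane partitions often leads to determinants that are easy
to write down and laborious to evaluate. The prototype is
\begin{equation}\label{eq.And}
  \det_{0\leq i,j\leq n-1}\left(\delta_{i,j}+\binom{\mu+i+j-2}{j}\right),
\end{equation}
which counts cyclically symmetric plane partitions for $\mu=2$ and descending
plane partitions for $\mu=4$. George Andrews~\cite{Andrews79} established a
product formula for it in 1979, by a long calculation with hypergeometric
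series. Among the shorter proofs found since then are that of Andrews and
Stanton~\cite{AS}, which uses a factorization theorem of Mills, Robbins and
Rumsey~\cite{MRR}, and that of Hjalmar Rosengren~\cite{Rosengren}, which uses
the orthogonality relations of the Wilson and Meixner--Pollaczek polynomials.

In 1980, Andrews~\cite{Andrews80} let the indices start at~$1$ instead:
\[
  D(n):=\det_{1\leq i,j\leq n}\left(\delta_{i,j}+\binom{\mu+i+j-2}{j}\right).
\]
This polynomial in~$\mu$ no longer splits into linear factors, but he predicted
a product formula for $D(2n)/D(2n-1)$; see also
\cite[Problem~34]{Krattenthaler05}. Christoph Koutschan and Thotsaporn
Thanatipanonda confirmed the prediction in~\cite{KT13}, and later they found
and proved a formula for $D(n)$ itself \cite[Thm.~13]{KT19}.

Their proof uses the Desnanot--Jacobi--Dodgson identity to link six auxiliary
results \cite[Thm.~2 and Lemmas~3--7]{KT19}. One of these is taken from the
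evaluation of~\eqref{eq.And}, and the other five are proved by computer, with
Zeilberger's holonomic ansatz~\cite{Zeilberger07}. The tiling arguments of
\cite[Sec.~6]{KT19} offer a substitute for the computer, but they too take the
evaluation of~\eqref{eq.And} as an input. Further determinants of this kind
were evaluated in~\cite{DKTW}, again with the holonomic ansatz.

Here we prove the formula for $D(n)$ from scratch. We assume no determinant
evaluation, and the only summation formulas that occur are the binomial theorem
and Vandermonde's convolution. Gaussian elimination expresses $D(n)$ in terms
of the pivots of the matrix in~\eqref{eq.And} and the constant terms of certain
polynomials (Section~\ref{sec.back}). We never compute these polynomials.
Instead, we map them to one another by differential operators and read off
two-term recurrences for the pivots and the constant terms
(Section~\ref{sec.rec}). Inserting the solutions gives the theorem of Koutschan
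and Thanatipanonda exactly as they state it (Section~\ref{sec.closed}), and
Andrews's prediction becomes a corollary (Section~\ref{sec.more}). As
in~\cite{KT19}, it is convenient to have one name for all the determinants
involved.

\begin{defn}\label{def.D}
Let $\mu$ be an indeterminate. For integers $i,j,s,t\geq0$ and $n\geq1$ put
\[
  m_{i,j}:=\delta_{i,j}+\binom{\mu+i+j-2}{j},\qquad
  D_{s,t}(n):=\det_{0\leq i,j\leq n-1}\bigl(m_{s+i,t+j}\bigr).
\]
\end{defn}
Thus \eqref{eq.And} is $D_{0,0}(n)$, and $D(n)=D_{1,1}(n)$.

\paragraph{Notation.}
We write $(x)_k=x(x+1)\cdots(x+k-1)$ and $(x)_{-k}=1/(x-k)_k$ for $k\geq0$. A
product whose upper limit is smaller than its lower limit equals~$1$.
Polynomials and formal power series in~$z$ have coefficients in $\Q(\mu)$, and
$O(z^n)$ stands for a power series divisible by~$z^n$.


\section{Algebraic Background}\label{sec.back}

We begin by turning the matrix into an operator. For a polynomial~$f$ define
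the power series
\[
  B_\mu f:=(1-z)^{1-\mu}\,f\Bigl(\frac{1}{1-z}\Bigr),
\]
whose constant term is $f(1)$. By the binomial theorem,
\[
  (1+B_\mu)\,z^i=z^i+(1-z)^{1-\mu-i}=\sum_{j\geq0}m_{i,j}\,z^j .
\]
None of the determinants $D_{0,0}(n)$ is zero: at $\mu=2$ we have
$m_{i,j}=\delta_{i,j}+\sum_k\binom{i}{k}\binom{j}{k}$, so that the matrix is
positive definite. This justifies the next definition, which amounts to a
linear system with determinant $D_{0,0}(n)$.

\begin{defn}\label{def.p}
For $n\geq0$ let $p_n$ be the unique monic polynomial of degree~$n$ with
$(1+B_\mu)\,p_n=O(z^n)$, and define the pivot $d_n=d_n(\mu)\in\Q(\mu)$ by
\[
  (1+B_\mu)\,p_n=d_n z^n+O(z^{n+1}).
\]
\end{defn}
For example, $p_0=1$, $d_0=2$, $p_1=z-\frac12$, and $d_1=\frac12(\mu+3)$. We
will use the uniqueness in the following form. Like every statement below, it
remains true when $\mu$ is shifted by an integer.

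\begin{lem}\label{lem.unique}
Let $f$ be a polynomial of degree at most~$n$ in which $z^n$ has
coefficient~$a$. If $(1+B_\mu)f=bz^n+O(z^{n+1})$, then $f=a\,p_n$ and
$b=a\,d_n(\mu)$.
\end{lem}
\begin{proof}
The polynomial $f+(1-a)p_n$ has the properties that define $p_n$, so it
equals~$p_n$.
\end{proof}

Next we express the determinants through $d_k$ and $p_k(0)$. This is the
standard way of inverting a Gram matrix by orthogonalization, applied to the
symmetric form of~\eqref{eq.And} that is also used in~\cite{Rosengren}. It
takes the place of the recurrence that is unrolled in \cite[Sec.~4]{KT19}.

\begin{prop}\label{prop.sum}
For $n\geq1$ we have $D_{0,0}(n+1)=d_0d_1\cdots d_n$ and
\begin{equation}\label{eq.sum}
  D_{1,1}(n)=d_0d_1\cdots d_n\sum_{k=0}^{n}\frac{(\mu-1)_k}{k!}\,\frac{p_k(0)^2}{d_k}.
\end{equation}
\end{prop}
\begin{proof}
Let $M=(m_{i,j})_{0\leq i,j\leq n}$, and let $L$ be the lower unitriangular
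matrix whose $k$-th row lists the coefficients of~$p_k$. Then $LM$ is upper
triangular with diagonal $d_0,\dots,d_n$. This proves the first claim and shows
that $d_k\neq0$.

Put $w_k=(\mu-1)_k/k!$ and $W=\diag(w_0,\dots,w_n)$. Since
$w_i\binom{\mu+i+j-2}{j}=(\mu-1)_{i+j}/(i!\,j!)$, the matrix $WM$ is symmetric,
and so is $MW^{-1}$. Hence $LMW^{-1}L^{\mathsf T}$ is both symmetric and upper
triangular, so it equals $\diag(d_k/w_k)$. Inversion gives
\begin{equation}\label{eq.inv}
  WM^{-1}=L^{\mathsf T}\diag(w_k/d_k)\,L .
\end{equation}
The $(0,0)$-entry is $D_{1,1}(n)/\det M$ on the left, by Cramer's rule, and
$\sum_k w_k\,p_k(0)^2/d_k$ on the right.
\end{proof}


\section{Pivots and Constant Terms}\label{sec.rec}

It remains to find $d_k$ and $p_k(0)$. We first state two lemmas on the
symmetries of~$B_\mu$. They lead to the recurrences of Lemma~\ref{lem.rec},
from which the pivots are obtained in Proposition~\ref{prop.d}.

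\begin{lem}\label{lem.parity}
$p_n(1-z)=(-1)^n\,p_n(z)$ for all $n\geq0$.
\end{lem}
\begin{proof}
Let $R=(1+B_\mu)\,p_n$, $f(z)=p_n(1-z)$, and $u=z/(z-1)$. Since $1-u=1/(1-z)$,
\[
  (1+B_\mu)f=p_n(1-z)+(1-z)^{1-\mu}p_n(u)=(1-z)^{1-\mu}R(u)=O(z^n).
\]
Now Lemma~\ref{lem.unique} gives $f=(-1)^np_n$.
\end{proof}

The map $z\mapsto1/(1-z)$ permutes $0,1,\infty$ cyclically and fixes the two
roots of $z^2-z+1$. This suggests putting $c=c(z):=z^2-z$ and
\[
  T_\mu f:=3c\,f'+(\mu-1)\,c'f,\qquad
  J_\mu f:=2(c+1)\,f'+(\mu-1)\,c'f .
\]
In the language of classical invariant theory, these are the Jacobians of~$f$
with the cubic form and the quadratic form that vanish at these points.

\begin{lem}\label{lem.comm}
For every polynomial $f$ we have
\begin{align}
  B_\mu(cf)&=-c\,B_{\mu+3}f, \label{eq.c}\\
  B_{\mu-1}T_\mu f&=-T_\mu B_\mu f, \label{eq.T}\\
  B_\mu J_\mu f&=J_\mu B_\mu f. \label{eq.J}
\end{align}
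\end{lem}
\begin{proof}
With $y=1/(1-z)$ we have $B_\mu f=y^{\mu-1}f(y)$ and
\[
  c(z)=\frac{1-y}{y^2}=-\frac{c(y)}{y^3},\qquad
  c(z)+1=\frac{c(y)+1}{y^2},\qquad c'(z)=\frac{y-2}{y}.
\]
The first of these relations gives~\eqref{eq.c}. Since
$\frac{d}{dz}B_\mu f=y^{\mu+1}f'(y)+(\mu-1)\,y^\mu f(y)$, we also get
\begin{align*}
  T_\mu B_\mu f&=y^{\mu-2}\Bigl(-3c(y)f'(y)+(\mu-1)\bigl[3(1-y)+y-2\bigr]f(y)\Bigr),\\
  J_\mu B_\mu f&=y^{\mu-1}\Bigl(2\bigl(c(y)+1\bigr)f'(y)
     +(\mu-1)\Bigl[\frac{2(y^2-y+1)+y-2}{y}\Bigr]f(y)\Bigr).
\end{align*}
The square brackets equal $-c'(y)$ and $c'(y)$, which proves \eqref{eq.T}
and~\eqref{eq.J}.
\end{proof}

Two of these rules have forerunners. A shift of $\mu$ by~$3$ together with a
change of sign, as in~\eqref{eq.c}, occurs for determinants in~\cite{DKTW}. The
action of $J_\mu$ on monomials is, up to normalization, the three-term
recurrence of the Meixner--Pollaczek polynomials used in~\cite{Rosengren}; for
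tridiagonal matrices that commute with the Pascal matrix (the case $\mu=2$)
see~\cite{CZ}. The device in the next proof, which is to apply a differential
operator and to recognize the result by its order of vanishing, is familiar
from Pad\'e approximation and from extremal quasimodular forms~\cite{KK}.

\begin{lem}\label{lem.rec}
For $k\geq1$ we have $p_{2k}(0)=0$ and
\begin{align}
  2(\mu+3k-1)\,d_{2k-1}(\mu+2)&=(\mu+6k-1)\,d_{2k}(\mu), \label{eq.rec1}\\
  (\mu+2k)\,d_{2k-3}(\mu+6)&=(2k-1)\,d_{2k}(\mu)\qquad(k\geq2), \label{eq.rec2}\\
  (\mu+2k)\,d_{2k-1}(\mu)\,p_{2k+1}(0)&=-(2k-1)\,d_{2k}(\mu)\,p_{2k-1}(0). \label{eq.rec3}
\end{align}
\end{lem}
\begin{proof}
The constant term of $(1+B_\mu)\,p_{2k}$ is $p_{2k}(0)+p_{2k}(1)=0$, whereas
$p_{2k}(0)=p_{2k}(1)$ by Lemma~\ref{lem.parity}. So both values vanish, and
$p_{2k}=cF$, where $F$ is monic of degree $2k-2$ and $F(1-z)=F(z)$. Write
$d=d_{2k}(\mu)$. By~\eqref{eq.c} we have
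$(1+B_\mu)\,p_{2k}=c\,(1-B_{\mu+3})F$, and therefore
\begin{equation}\label{eq.F}
  (1-B_{\mu+3})F=-d\,z^{2k-1}+O(z^{2k}).
\end{equation}
To this equation we apply $T=T_{\mu+3}$ and $J=\frac12J_{\mu+3}$, which act on
monomials by
\begin{align*}
  Tz^i&=(3i+2\mu+4)\,z^{i+1}-(3i+\mu+2)\,z^i,\\
  Jz^i&=(i+\mu+2)\,z^{i+1}-\bigl(i+\tfrac{\mu}{2}+1\bigr)z^i+i\,z^{i-1}.
\end{align*}

First, $TF$ has the leading term $2(\mu+3k-1)\,z^{2k-1}$, and \eqref{eq.T}
and~\eqref{eq.F} give
\[
  (1+B_{\mu+2})\,TF=T\,(1-B_{\mu+3})F=(\mu+6k-1)\,d\,z^{2k-1}+O(z^{2k}).
\]
Hence Lemma~\ref{lem.unique} yields~\eqref{eq.rec1}.

Second, $G=JF$ has the leading term $(\mu+2k)\,z^{2k-1}$. It satisfies
$G(1-z)=-G(z)$, because $z\mapsto1-z$ preserves $c$ and $F$ and changes the
sign of $c'$ and~$F'$. By \eqref{eq.J} and~\eqref{eq.F},
\begin{equation}\label{eq.G}
  (1-B_{\mu+3})\,G=-(2k-1)\,d\,z^{2k-2}+O(z^{2k-1}).
\end{equation}
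If $k\geq2$, the constant term of~\eqref{eq.G} shows that $G(0)=G(1)$. As also
$G(0)=-G(1)$, we can write $G=cH$, where the polynomial $H$ has the leading
term $(\mu+2k)\,z^{2k-3}$. Using~\eqref{eq.c} and dividing \eqref{eq.G} by~$c$,
we find
\[
  (1+B_{\mu+6})\,H=(2k-1)\,d\,z^{2k-3}+O(z^{2k-2}),
\]
and Lemma~\ref{lem.unique} yields~\eqref{eq.rec2}.

Third, for any $k\geq1$ consider $f=cG-(\mu+2k)\,p_{2k+1}$. The terms of degree
$2k+1$ cancel, and $f(1-z)=-f(z)$ rules out the degree~$2k$, so
$\deg f\leq2k-1$. Multiplying \eqref{eq.G} by~$c$ and using~\eqref{eq.c}, we
find
\[
  (1+B_\mu)f=(2k-1)\,d\,z^{2k-1}+O(z^{2k}).
\]
Lemma~\ref{lem.unique} yields $d_{2k-1}(\mu)\,f=(2k-1)\,d\,p_{2k-1}$, and at
$z=0$ this is~\eqref{eq.rec3}.
\end{proof}

\begin{prop}\label{prop.d}
For $k\geq1$ we have $d_{2k-1}=g_{k-1}h_k$ and $d_{2k}=g_kh_k$, where
\[
  g_k=g_k(\mu):=\frac{(\mu+2k)_k}{\bigl(\frac{\mu}{2}+k+\frac12\bigr)_k},\qquad
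  h_k=h_k(\mu):=\frac{\bigl(\frac{\mu}{2}+2k-\frac12\bigr)_k}{(k)_k}
  \qquad(k\geq0).
\]
\end{prop}
\begin{proof}
We know that $d_1=\frac12(\mu+3)=g_0h_1$. From $d_1$, the recurrences
\eqref{eq.rec1} and~\eqref{eq.rec2} determine the rational functions
$d_2,d_4,d_3,d_6,d_5,\dots$, in this order. The asserted values satisfy both
recurrences, since cancelling common factors gives
\begin{align*}
  \frac{g_{k-1}(\mu+2)}{g_k(\mu)}&=\frac{\mu+4k-1}{2(\mu+3k-1)}, &
  \frac{h_k(\mu+2)}{h_k(\mu)}&=\frac{\mu+6k-1}{\mu+4k-1} && (k\geq1),\\
  \frac{g_{k-2}(\mu+6)}{g_k(\mu)}&=\frac{\mu+4k-1}{4(\mu+2k)}, &
  \frac{h_{k-1}(\mu+6)}{h_k(\mu)}&=\frac{4(2k-1)}{\mu+4k-1} && (k\geq2).
\end{align*}
Therefore they agree with the pivots.
\end{proof}

Since $D_{0,0}(n)=2\,d_1\cdots d_{n-1}$, we have at this point reproved
Andrews's evaluation of~\eqref{eq.And}.


\section{The Closed Form for \texorpdfstring{$D_{1,1}(n)$}{D11(n)}}\label{sec.closed}

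All ingredients of~\eqref{eq.sum} are now available. After cancelling the
factor $\frac{\mu}{2}+2j-\frac12$, Proposition~\ref{prop.d} gives for $j\geq1$
\begin{equation}\label{eq.even}
  d_{2j}=g_jh_j=
  \frac{(\mu+2j)_j\,\bigl(\frac{\mu}{2}+2j+\frac12\bigr)_{j-1}}
       {(j)_j\,\bigl(\frac{\mu}{2}+j+\frac12\bigr)_{j-1}},
\end{equation}
and the second equality holds for $j=0$ as well, both sides being~$1$.
From~\eqref{eq.rec3} and $p_1(0)=-\frac12$ we then get
\begin{equation}\label{eq.const}
  p_{2k-1}(0)=\frac{(-1)^k}{2}\prod_{j=1}^{k-1}\frac{r_j}{d_{2j-1}},\qquad
  r_j:=\frac{2j-1}{\mu+2j}\,d_{2j}=
  \frac{(\mu+2j+1)_{j-1}\,\bigl(\frac{\mu}{2}+2j+\frac12\bigr)_{j-1}}
       {(j)_{j-1}\,\bigl(\frac{\mu}{2}+j+\frac12\bigr)_{j-1}}.
\end{equation}

\begin{thm}[{Koutschan and Thanatipanonda \cite[Thm.~13]{KT19}}]\label{thm.main}
Let $\mu$ be an indeterminate. Put $\rho_0=4(\mu-2)$ and $\rho_k=1/(2k-1)!$ for
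$k\geq1$, and abbreviate
\[
  A_k:=\rho_k\,\frac{(\mu-1)_{3k-2}}{2\,\bigl(\frac{\mu}{2}+k-\frac12\bigr)_{k-1}}
  \left(\prod_{j=1}^{k-1}
  \frac{(\mu+2j+1)_{j-1}\,\bigl(\frac{\mu}{2}+2j+\frac12\bigr)_{j-1}}
       {(j)_{j-1}\,\bigl(\frac{\mu}{2}+j+\frac12\bigr)_{j-1}}\right)^{\!\!2}.
\]
Then for all odd $n\geq1$
\[
  D_{1,1}(n)=\sum_{k=0}^{(n+1)/2}A_k\prod_{j=k}^{(n-1)/2}
  \frac{(\mu+2j)_j^2\,\bigl(\frac{\mu}{2}+2j-\frac12\bigr)_j\,
        \bigl(\frac{\mu}{2}+2j+\frac32\bigr)_{j+1}}
       {(j)_j\,(j+1)_{j+1}\,\bigl(\frac{\mu}{2}+j+\frac12\bigr)_j^2},
\]
and for all even $n\geq2$
\[
  D_{1,1}(n)=\sum_{k=0}^{n/2}A_k
  \left(\prod_{j=k}^{n/2}
  \frac{(\mu+2j)_j\,\bigl(\frac{\mu}{2}+2j+\frac12\bigr)_{j-1}}
       {(j)_j\,\bigl(\frac{\mu}{2}+j+\frac12\bigr)_{j-1}}\right)
  \left(\prod_{j=k}^{n/2-1}
  \frac{(\mu+2j)_j\,\bigl(\frac{\mu}{2}+2j+\frac32\bigr)_{j+1}}
       {(j+1)_{j+1}\,\bigl(\frac{\mu}{2}+j+\frac12\bigr)_j}\right).
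\]
\end{thm}
\begin{proof}
We show that these sums agree with~\eqref{eq.sum} term by term. The three
fractions in the last two displays are $g_j^2h_jh_{j+1}$, $g_jh_j$, and
$g_jh_{j+1}$, respectively. By Proposition~\ref{prop.d} and $g_0h_0=1$, the
assertion for either parity of~$n$ therefore reads
\begin{equation}\label{eq.short}
  D_{1,1}(n)=A_0\,d_1\cdots d_n+\sum_{k=1}^{\lfloor(n+1)/2\rfloor}A_k\,d_{2k}\cdots d_n .
\end{equation}
Here $A_0=1$, because $(\mu-1)_{-2}=\frac{1}{(\mu-2)(\mu-3)}$ and
$\bigl(\frac{\mu}{2}-\frac12\bigr)_{-1}=\frac{2}{\mu-3}$. So the first term
of~\eqref{eq.short} is the term of index~$0$ in~\eqref{eq.sum}. The other terms
of even index in~\eqref{eq.sum} vanish by Lemma~\ref{lem.rec}. Finally, by
\eqref{eq.const} and $d_{2j}/d_{2j-1}=g_j/g_{j-1}$, the term of index $2k-1$
in~\eqref{eq.sum} is $d_{2k}\cdots d_n$ times
\[
  \frac{(\mu-1)_{2k-1}}{(2k-1)!}\,d_0\cdots d_{2k-2}\;p_{2k-1}(0)^2
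  =\frac{(\mu-1)_{2k-1}}{2\,(2k-1)!}\prod_{j=1}^{k-1}\frac{d_{2j}}{d_{2j-1}}\,r_j^2
  =\frac{(\mu-1)_{2k-1}\,g_{k-1}}{2\,(2k-1)!}\prod_{j=1}^{k-1}r_j^2 .
\]
This equals $A_k$, since $(\mu-1)_{2k-1}\,(\mu+2k-2)_{k-1}=(\mu-1)_{3k-2}$.
\end{proof}

For an illustration, take $\mu=2$ and $n=3$. The pivots are
$2,\frac52,4,\frac{33}{5}$ and the constant terms are $1,-\frac12,0,\frac15$,
so that \eqref{eq.sum} becomes
\[
  \begin{vmatrix}3&3&4\\3&7&10\\4&10&21\end{vmatrix}
  =132\,\Bigl(\frac12+\frac1{10}+0+\frac1{165}\Bigr)=80 .
\]


\section{Neighboring Determinants}\label{sec.more}

Besides the evaluation of $D_{0,0}(n)$, the original proof of
Theorem~\ref{thm.main} passes through Andrews's prediction \cite[Thm.~1]{KT13}
and the evaluations of $D_{1,0}(n)$ and $D_{0,1}(n)$ \cite[Props.~9
and~10]{KT19}. We did not need these results, but they can now be read off.

\begin{cor}\label{cor.more}
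Let $d_{2j}$ and $r_j$ be as in \eqref{eq.even} and~\eqref{eq.const}. For
$n\geq1$ we have $D_{1,1}(2n)=d_{2n}\,D_{1,1}(2n-1)$ and
\[
  D_{1,0}(2n)=0,\qquad
  D_{1,0}(2n-1)=\prod_{j=1}^{n-1}(-r_j\,d_{2j}),\qquad
  D_{0,1}(n)=\frac{(\mu-1)_n}{n!}\,D_{1,0}(n).
\]
\end{cor}
\begin{proof}
The first claim follows from~\eqref{eq.sum} and $p_{2n}(0)=0$. By Cramer's
rule, the entries $(n,0)$ and $(0,n)$ of~\eqref{eq.inv} give
\[
  D_{1,0}(n)=(-1)^n\,d_0\cdots d_{n-1}\,p_n(0),\qquad D_{0,1}(n)=w_n\,D_{1,0}(n).
\]
It remains to insert the values of $p_n(0)$ from Lemma~\ref{lem.rec}
and~\eqref{eq.const}.
\end{proof}

The operator $1-B_\mu$, which appears in \eqref{eq.F} and~\eqref{eq.G} with a
shifted parameter, corresponds to the determinants with a negative Kronecker
delta that are studied in~\cite{DKTW}. It seems worth asking whether
Lemma~\ref{lem.comm} can replace the computer proofs of that paper too, for
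instance the one for $D_{2r,1}(2n)$. We do not pursue this here.

\begin{thebibliography}{99}

\bibitem{Andrews79}
G.~E. Andrews.
Plane partitions (III): The weak Macdonald conjecture.
\emph{Invent. Math.}, 53:193--225, 1979.

\bibitem{Andrews80}
G.~E. Andrews.
Macdonald's conjecture and descending plane partitions.
In \emph{Combinatorics, Representation Theory and Statistical Methods in
Groups}, pages 91--106. Dekker, 1980.

\bibitem{AS}
G.~E. Andrews and D.~Stanton.
Determinants in plane partition enumeration.
\emph{European J. Combin.}, 19:273--282, 1998.

\bibitem{CZ}
W.~R. Casper and I.~Zurri\'an.
The Pascal matrix, commuting tridiagonal operators and Fourier algebras.
arXiv:2407.21680, 2024.

\bibitem{DKTW}
H.~Du, C.~Koutschan, T.~Thanatipanonda, and E.~Wong.
Binomial determinants for tiling problems yield to the holonomic ansatz.
\emph{European J. Combin.}, 99:103437, 2022.

\bibitem{KK}
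M.~Kaneko and M.~Koike.
On extremal quasimodular forms.
\emph{Kyushu J. Math.}, 60:457--470, 2006.

\bibitem{KT13}
C.~Koutschan and T.~Thanatipanonda.
Advanced computer algebra for determinants.
\emph{Ann. Comb.}, 17:509--523, 2013.

\bibitem{KT19}
C.~Koutschan and T.~Thanatipanonda.
A curious family of binomial determinants that count rhombus tilings of a holey
hexagon.
\emph{J. Combin. Theory Ser.~A}, 166:352--381, 2019. arXiv:1709.02616.

\bibitem{Krattenthaler05}
C.~Krattenthaler.
Advanced determinant calculus: A complement.
\emph{Linear Algebra Appl.}, 411:68--166, 2005.

\bibitem{MRR}
W.~H. Mills, D.~P. Robbins, and H.~Rumsey, Jr.
Enumeration of a symmetry class of plane partitions.
\emph{Discrete Math.}, 67:43--55, 1987.

\bibitem{Rosengren}
H.~Rosengren.
New proofs of determinant evaluations related to plane partitions.
\emph{Electron. J. Combin.}, 19(4), 2012. arXiv:1204.3424.

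\bibitem{Zeilberger07}
D.~Zeilberger.
The holonomic ansatz II. Automatic discovery(!) and proof(!!) of holonomic
determinant evaluations.
\emph{Ann. Comb.}, 11:241--247, 2007.

\end{thebibliography}

\end{document}
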